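\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lma}[thm]{Lemma}
\newtheorem{exm}[thm]{Example}
\newtheorem{clm}[thm]{Claim}
\def\eps{{\varepsilon}}
\DeclareMathOperator{\cl}{cl}
\numberwithin{equation}{section}

\title{Sharp colour degree conditions for long properly coloured paths and cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $G$ be an edge-coloured graph in which every vertex meets at least $d$ colours.
We prove that, for every $3\le k\le d+1$, $G$ has a properly coloured cycle of length at least $k$ or a properly coloured path of length $k2^{d-k+2}-2$.
This is best possible and confirms a conjecture of Lo.
The proof also shows that if $G$ is $2$-connected and $d\ge2$, then $G$ has a properly coloured cycle of length at least $d+1$.
Moreover, if $G$ is connected, then it has a properly coloured Hamiltonian cycle or a properly coloured path of length $(3/2-o(1))d$, which settles a second conjecture of Lo asymptotically.
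\end{abstract}

\section{Introduction}

An \emph{edge-coloured graph} is a finite simple graph $G$ in which each edge $uv$ has a colour $c(uv)$.
A subgraph is \emph{properly coloured} (\emph{p.c.}) if any two of its edges that share a vertex have different colours.
We write $d^c(v)=d^c_G(v)$ for the number of colours at a vertex $v$, and $\delta^c(G)$ for the least of these numbers.
This paper concerns the lengths of p.c.\ paths and cycles that $\delta^c(G)$ guarantees when the order of $G$ is unrestricted.
General background can be found in~\cite[Chapter~16]{BG}.

A large value of $\delta^c(G)$ does not by itself force a p.c.\ cycle.
The obstruction was identified by Grossman and H\"aggkvist for two colours and by Yeo in general.

\begin{thm}[Grossman and H\"aggkvist~\cite{GH}, Yeo~\cite{Yeo}]\label{thm:Yeo}
An edge-coloured graph $G$ without p.c.\ cycles has a vertex $z$ that sends at most one colour to each component of $G-z$.
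\end{thm}

Let $d=\delta^c(G)\ge2$.
Improving a result of Li and Wang~\cite{LW}, Lo~\cite{Lo1} showed that $G$ has a p.c.\ path of length $2d$ or a p.c.\ cycle of length at least $d+1$.
He also showed that if $G$ has no p.c.\ cycle of length at least $k$, where $k\ge3$ and $d\ge\lceil 3k/2\rceil-3$, then it has a p.c.\ path of length $k2^{d-\lceil 3k/2\rceil+4}-2$.
He conjectured a sharp common strengthening of these two theorems~\cite[Conjecture~1.7]{Lo1}, which to our knowledge was known only for $k\in\{3,4,d+1\}$.
Our main result is that the conjecture is true.

\begin{thm}\label{thm:main}
Let $k\ge3$, and let $G$ be an edge-coloured graph with $\delta^c(G)\ge k-1$.
Then $G$ has a p.c.\ cycle of length at least $k$ or a p.c.\ path of length $k2^{\delta^c(G)-k+2}-2$.
\end{thm}

By~\cite[Proposition~1.5]{Lo1}, the path length is best possible for all values of $k$ and $\delta^c(G)$.
The key to the proof is that the obstruction in Theorem~\ref{thm:Yeo} is also the only obstruction to a \emph{long} p.c.\ cycle.

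\begin{thm}\label{thm:cycle}
Let $G$ be an edge-coloured graph with $\delta^c(G)\ge2$ and no p.c.\ cycle of length at least $\delta^c(G)+1$.
Then some vertex $z$ sends exactly one colour to some component of $G-z$.
In particular, every $2$-connected edge-coloured graph $G$ with $\delta^c(G)\ge2$ has a p.c.\ cycle of length at least $\delta^c(G)+1$.
\end{thm}

Thus for $2$-connected graphs the path alternative in Lo's first theorem can be dropped.
Higher connectivity does not give a longer cycle, as a standard digraph construction shows.

\begin{exm}
Let $d\ge2$ and $\kappa\ge1$.
Take the complete $\max\{d,\kappa\}$-ary tree of height $d$, directed away from its root.
Add arcs from each leaf to its $d-1$ ancestors other than its parent, and add $\kappa$ new vertices with arcs to all vertices of the tree.
Colour each arc by its head and forget the directions.
The resulting graph is $\kappa$-connected and has minimum colour degree $d$.
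Its p.c.\ cycles are exactly the directed cycles.
Each of these consists of a downward path in the tree and one arc from a leaf, so it has length at most $d+1$.
\end{exm}

Lo also conjectured that a connected edge-coloured graph $G$ without a p.c.\ Hamiltonian cycle has a p.c.\ path of length $\lfloor 3\delta^c(G)/2\rfloor$, and he showed that this would be best possible~\cite[Conjecture~1.9 and Example~1.8]{Lo1}.
He proved the bound $6\delta^c(G)/5-1$, and later treated large graphs with $\delta^c(G)\ge(2/3+\eps)|G|$ in~\cite{Lo2} and with $\delta^c(G)\ge(1/2+\eps)|G|$ in~\cite{Lo3}.
We know of no earlier improvement of the constant $6/5$ for graphs of arbitrary order.
We obtain the optimal constant.

\begin{thm}\label{thm:path}
For every $\eps>0$ there is $d_0$ such that every connected edge-coloured graph $G$ with $\delta^c(G)\ge d_0$ has a p.c.\ Hamiltonian cycle or a p.c.\ path of length at least $(3/2-\eps)\delta^c(G)$.
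\end{thm}

We do not prove the exact form of this second conjecture.

Section~\ref{sec:prelim} contains notation and the results that we quote.
Theorems~\ref{thm:cycle} and~\ref{thm:main} are proved in Sections~\ref{sec:cycle} and~\ref{sec:main} respectively, without using any earlier result.
Section~\ref{sec:path} is devoted to Theorem~\ref{thm:path}.

\section{Preliminaries}\label{sec:prelim}

We write $|H|$ for the number of vertices of a graph $H$; the \emph{length} of a path or cycle is its number of edges.
For a vertex set or subgraph $U$, let $d^c(v,U)$ be the number of colours on the edges from $v$ to $U$.

A path is written as a tuple of vertices and has a direction.
It is \emph{trivial} if it has one vertex.
The reverse of $P$ is $\overline P$, and $PQ$ is the concatenation of $P$ with a path $Q$ that starts where $P$ ends.
A path occurring inside a tuple stands for its list of vertices, as in $(x,P)$.
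The \emph{first} and \emph{last colours} of a non-trivial path are the colours of its first and last edges.
An \emph{$(x,\gamma)$-path} is a non-trivial p.c.\ path that starts at $x$ and has first colour $\gamma$.

A p.c.\ path $P$ ending at $v$ is \emph{saturated} if $d^c(v,P)=d^c(v)$, in which case $|P|\ge d^c(v)+1$.
A p.c.\ path that cannot be extended at its last vertex is saturated.
We often use the following observation: an edge arriving at a vertex of a p.c.\ cycle, or at an internal vertex of a p.c.\ path, can be continued properly along that cycle or path in at least one direction.

The rest of this section is needed only in Section~\ref{sec:path}.
For $A\subseteq V(G)$ and $\theta>0$, the set $\cl_\theta(A)$ is obtained from $A$ by adding, for as long as possible, a vertex that sends at least $\theta$ colours to the current set.
A \emph{lollipop} $(C,Q)$ consists of a p.c.\ cycle $C$ and a disjoint non-empty path $Q$ such that $(v,Q)$ is a p.c.\ path for some $v\in V(C)$.
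Its vertex set is spanned by a p.c.\ path ending at the last vertex of $Q$.

The next lemma is~\cite[Lemma~3.2]{Lo1} applied to a longest p.c.\ path.
(The crossing required there exists because $|P|\le2d$.)

\begin{lma}[Lo~\cite{Lo1}]\label{lma:lollipop}
Let $\delta^c(G)=d\ge3$, and let $P$ be a longest p.c.\ path in $G$.
If $|P|\le2d$, then $V(P)$ is the vertex set of a p.c.\ cycle or of a lollipop $(C,Q)$ with $|C|\ge d+1$.
\end{lma}

\begin{thm}[Lo~\cite{Lo2}]\label{thm:Ham}
For every $\eps>0$, every sufficiently large edge-coloured graph $G$ with $\delta^c(G)\ge(2/3+\eps)|G|$ has a p.c.\ Hamiltonian cycle.
\end{thm}

\begin{thm}[Fujita and Magnant~\cite{FM}]\label{thm:FM}
If $|G|\ge3$ and $\delta^c(G)\ge|G|/2$, then any two vertices of $G$ are joined by a p.c.\ path.
\end{thm}

\section{Long p.c.\ cycles and pendant components}\label{sec:cycle}

Call $(z,\beta,X)$ \emph{pendant} if $X$ is the vertex set of a component of $G-z$, there is an edge from $z$ to $X$, and all such edges have colour $\beta$.
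Let $m(G)$ be the length of a longest p.c.\ cycle in $G$, or $2$ if there is none.
We prove the following rooted form of Theorem~\ref{thm:cycle}.

\begin{lma}\label{lma:rooted}
Let $x$ be a vertex of an edge-coloured graph $G$, and let $\gamma$ be a colour at $x$.
Then at least one of the following holds.
\begin{enumerate}
\item[\rm(a)] Some saturated $(x,\gamma)$-path ends at a vertex $v$ with $d^c(v)<m(G)$.
\item[\rm(b)] There is a pendant triple $(z,\beta,X)$ such that either $(z,\beta)=(x,\gamma)$, or some $(x,\gamma)$-path avoiding $X$ ends at $z$ with last colour different from $\beta$.
\end{enumerate}
\end{lma}

\begin{proof}[Proof of Theorem~\ref{thm:cycle}]
We have $m(G)\le\delta^c(G)$, so (a) fails for any $x$ and $\gamma$.
Hence there is a pendant triple $(z,\beta,X)$.
As $d^c(z)\ge2$, the vertex $z$ has a neighbour outside $X$ and is a cut vertex.
\end{proof}

The idea of the proof of Lemma~\ref{lma:rooted} is to grow a path from $x$, keeping the property that any later edge back to this path bounds the colour degree of the current endpoint.
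If no p.c.\ route leads back to the path, then we grow a blossom, in the spirit of Edmonds~\cite{Edm}, and either find a pendant triple or step beyond the blossom.
Otherwise we follow a \emph{shortest} route back.
This preserves the property except in one configuration on four vertices, which we reroute.

\begin{proof}[Proof of Lemma~\ref{lma:rooted}]
Suppose that (a) and (b) both fail, and write $m=m(G)$.
A \emph{stem} is a pair $(S,\beta)$, where $S$ is a path from $x$ to a vertex $r$ and $\beta$ is the colour of an edge from $r$ to $V(G)\setminus V(S)$, such that either $S=(x)$ and $\beta=\gamma$, or $S$ is an $(x,\gamma)$-path with last colour different from $\beta$.
A \emph{continuation} of the stem is an $(r,\beta)$-path $R$ that meets $S$ only in $r$.
Thus $SR$ is an $(x,\gamma)$-path.
Let $v$ be the last vertex of $R$.
We say that $R$ \emph{returns} if some edge from $v$ to $V(S)\setminus\{r\}$ does not have the last colour of $R$.
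The stem is \emph{safe} if every returning continuation $R$, with last vertex $v$, satisfies
\begin{equation}\label{eq:safe}
|R|\le m\qquad\text{and}\qquad d^c(v,SR)<m.
\end{equation}
The stem $((x),\gamma)$ is safe, since none of its continuations returns.
Fix a safe stem $(S,\beta)$ with $|S|$ maximum, and let $r$ be the last vertex of $S$.
Continuations refer to this stem unless we say otherwise.

An \emph{exit} at a vertex $v\notin V(S)$ is an edge $vs$ with $s\in V(S)$ such that $s\ne r$ or $c(vs)\ne\beta$.
A continuation $R$ is \emph{closable} if its last vertex has an exit whose colour is not the last colour of $R$.
In that case $R$ returns, or the exit completes $R$ to a p.c.\ cycle.
Hence
\begin{equation}\label{eq:closable}
|R|\le m\quad\text{for every closable continuation }R.
\end{equation}

\begin{clm}\label{clm:closable}
There is a closable continuation.
\end{clm}

\begin{proof}[Proof of claim]
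Suppose not.
Let $X\subseteq V(G)\setminus V(S)$ be a maximal set, possibly empty, with the following property: for every $v\in X$ and every colour $\alpha$, some continuation inside $X\cup\{r\}$ ends at $v$ with last colour different from $\alpha$.
No vertex of $X$ has an exit, so every edge between $X$ and $S$ is incident with $r$ and has colour $\beta$.

If $X\neq\emptyset$, then some edge joins $X$ to a vertex $b\notin V(S)\cup X$, since otherwise any component of $G[X]$ would give (b).
If $X=\emptyset$, then let $rb$ be an edge of colour $\beta$ with $b\notin V(S)$.
In both cases there is a continuation $T$ ending at $b$ whose internal vertices lie in $X$.
We show that:
\begin{quote}
$(\ast)$ If $R$ is a path from $b$ to $v$ in $G-(V(S)\cup X)$, possibly trivial, and $TR$ is p.c., then every edge from $v$ to $V(S)\cup X$ has the last colour of $TR$.
\end{quote}
Suppose that an edge $vu$ violates this.
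It is not an exit, as $TR$ is not closable.
So either $u\in X$, or $u=r$ and $c(uv)=\beta$.
Hence some continuation $T'$ ends with the edge $uv$ and has all its internal vertices in $X$.
The continuations $TR$ and $T'\overline R$ arrive at each vertex of $R$ in different colours.
Thus $X\cup V(R)$ contradicts the maximality of $X$, which proves $(\ast)$.

If $d^c(b)=1$, then $ST$ satisfies (a).
So there is a colour $\beta'$ at $b$ other than the last colour of $T$.
By $(\ast)$ with $R=(b)$, the pair $(ST,\beta')$ is a stem.
Applying $(\ast)$ to the initial segments of any continuation of this new stem, we see that it never enters $X$ and does not return.
So $(ST,\beta')$ is safe, contrary to the choice of $S$.
\end{proof}

The next claim describes what prevents us from lengthening the stem.

\begin{clm}\label{clm:obstacle}
Let $T$ be a continuation ending at $w$, with $|T|\le m$.
Then there are a non-trivial p.c.\ path $R$ from $w$ to a vertex $v$ and a non-empty set $A\subseteq V(T)\setminus\{w\}$ of neighbours of $v$ such that
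\begin{enumerate}
\item[\rm(i)] $R$ meets $ST$ only in $w$, and no edge from $w$ to $ST$ has the first colour of $R$;
\item[\rm(ii)] the colours $c(va)$, $a\in A$, are distinct and differ from the last colour of $R$;
\item[\rm(iii)] $|R|+|A|\ge m+1$, and if equality holds, then $vw$ is an edge and $c(vw)\ne c(va)$ for all $a\in A$.
\end{enumerate}
\end{clm}

\begin{proof}[Proof of claim]
If $T$ returns, then $d^c(w,ST)<m$ by~\eqref{eq:safe}.
Otherwise $d^c(w,ST)=d^c(w,T)\le|T|-1<m$.
As (a) fails, $ST$ is not saturated, so some colour $\beta'$ at $w$ appears on no edge from $w$ to $ST$.
Then $(ST,\beta')$ is a stem, and it is not safe.
So it has a returning continuation $R$, ending at $v$ say, with $|R|>m$ or $d^c(v,STR)\ge m$.
This path satisfies~(i).
Since $(S,\beta)$ is safe, its continuation $TR$ does not return.
In other words, every edge from $v$ to $V(S)\setminus\{r\}$ has the last colour of $R$.

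If $|R|>m$, then let $A=\{a\}$, where $va$ is an edge showing that $R$ returns.
Then $a\in V(T)\setminus\{w\}$ and $|R|+|A|\ge m+2$.
If $|R|\le m$, then consider the colours that appear between $v$ and $ST$ but not between $v$ and $R$.
Choose one edge $va$ with $a\in V(ST)$ in each of these colours, and let $A$ be the set of the vertices $a$.
Then $A\subseteq V(T)\setminus\{w\}$ and
\[
m\le d^c(v,STR)=d^c(v,R)+|A|\le|R|-1+|A|.
\]
In particular $A\neq\emptyset$.
If $|R|+|A|=m+1$, then $d^c(v,R)=|R|-1$, so $v$ is adjacent to $w$.
Hence (ii) and (iii) hold.
\end{proof}

Let $T=(x_0,\dots,x_h)$ be a shortest closable continuation, with $x_0=r$ and $x_h=w$.
Let $\sigma\ne c(x_{h-1}w)$ be the colour of an exit at $w$.
Every continuation that ends at $w$ with last colour different from $\sigma$ is closable.
By~\eqref{eq:closable} we may apply Claim~\ref{clm:obstacle} to $T$, and obtain $R$, $v$ and $A$.

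\begin{clm}\label{clm:four}
We have $h=3$ and $c(vx_0)=\beta$.
Moreover, $vx_2$ and $vw$ are edges, and $c(vw)=\sigma\notin\{\beta,c(vx_2)\}$.
\end{clm}

\begin{proof}[Proof of claim]
Let $x_i\in A$.
If $c(vx_i)\ne c(x_ix_{i+1})$, then $(v,x_i,\dots,x_{h-1},R)$ is a p.c.\ cycle.
If $(x_0,\dots,x_i,v)$ is a continuation, then so is $(x_0,\dots,x_i,\overline R)$, and the latter is closable by~(i).
By~\eqref{eq:closable} and (iii), it follows that
\begin{align}
c(vx_i)\ne c(x_ix_{i+1})&\ \Longrightarrow\ h-i\le m-|R|<|A|,\label{eq:fw}\\
(x_0,\dots,x_i,v)\text{ is a continuation}&\ \Longrightarrow\ i+1\le m-|R|<|A|.\label{eq:bw}
\end{align}
Let $p$ and $q$ be the least and greatest indices of vertices in $A$.
As $|A|\le h-p$, \eqref{eq:fw} gives $c(vx_p)=c(x_px_{p+1})$.
So $(x_0,\dots,x_p,v)$ is a continuation, and~\eqref{eq:bw} gives $|A|\ge p+2$.
In particular $q>p$.
As $|A|\le q+1$, \eqref{eq:bw} gives $c(vx_q)=c(x_{q-1}x_q)$.
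Hence $q\ge p+2$ by~(ii).
Now $(x_0,\dots,x_p,v,x_q,\dots,x_h)$ is a continuation with the same last edge as $T$, so the minimality of $T$ forces $q=p+2$.
Thus $|A|\in\{2,3\}$ and $h\ge3$.

If $|A|=2$, then $p=0$, and~\eqref{eq:fw} with $i=2$ gives $h=3$.
If $|A|=3$, then by (ii) the colour $c(vx_{p+1})$ differs from both colours of $T$ at $x_{p+1}$.
So~\eqref{eq:bw} and~\eqref{eq:fw} both apply with $i=p+1$, and again $p=0$ and $h=3$.

In both cases $c(vx_0)=\beta$, and~\eqref{eq:bw} applies with $i=|A|-2$, so equality holds in~(iii).
Hence $vw$ is an edge with $c(vw)\notin\{\beta,c(vx_2)\}$.
The continuation $(x_0,v,w)$ is shorter than $T$, so it is not closable.
Therefore $c(vw)=\sigma$.
\end{proof}

By Claim~\ref{clm:four}, $T'=(x_0,v,w,x_2)$ is a continuation, and $|T'|=|T|\le m$.
Apply Claim~\ref{clm:obstacle} to $T'$.
We obtain a path $R'$ from $x_2$ to a vertex $v'$ and a non-empty set $A'\subseteq\{x_0,v,w\}$ with $|R'|+|A'|>m$.
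The first colour of $R'$ differs from $c(x_2v)$ and $c(x_2w)$.
In each row of the following table, the condition implies that the tuple is a p.c.\ cycle or a closable continuation.
\[
\begin{array}{lll}
\text{condition}&\text{cycle or continuation}&\text{vertices}\\ \hline
x_0\in A',\ c(v'x_0)\ne\beta&(v',x_0,v,w,R')&|R'|+3\\
v\in A',\ c(v'v)\ne\beta&(x_0,v,\overline{R'},w)&|R'|+3\\
x_0\in A',\ c(v'x_0)=\beta&(x_0,\overline{R'},w)&|R'|+2\\
v\in A',\ c(v'v)=\beta&(v',v,w,R')&|R'|+2\\
w\in A',\ c(v'w)\ne\sigma&(v',w,v,R')&|R'|+2\\
w\in A',\ c(v'w)=\sigma&(v',w,R')&|R'|+1
\end{array}
\]
If $|A'|=3$, then one of the first two rows applies, by (ii).
If $|A'|=2$, then one of the first four applies, and if $|A'|=1$, then some row applies.
By~\eqref{eq:closable} and the definition of $m$, we always get $|R'|+|A'|\le m$, a contradiction.
\end{proof}

\section{Graphs without long p.c.\ cycles}\label{sec:main}

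Fix $k\ge3$, and define
\[
t(j)=\begin{cases}j+1&\text{if }0\le j\le k-1,\\ k2^{j-k+1}&\text{if }j\ge k-1.\end{cases}
\]
Thus $t(j+1)=t(j)+1$ for $j\le k-2$, and $t(j+1)=2t(j)$ for $j\ge k-1$.
We deduce Theorem~\ref{thm:main} from a lemma that compares a path with the colour degree of its own last vertex.
The lemma has no minimum degree hypothesis, so we may delete vertices freely in the induction.
The factor $2$ comes from the two sides of a pendant triple.

\begin{lma}\label{lma:doubling}
Let $G$ be an edge-coloured graph with no p.c.\ cycle of length at least $k$, and let $\gamma$ be a colour at a vertex $x$.
Then there is an $(x,\gamma)$-path $P$ whose last vertex $v$ satisfies $|P|\ge t(d^c_G(v))$.
\end{lma}

\begin{proof}
Take a counterexample with $|G|$ minimum, and let $H=G-x$.

\begin{clm}\label{clm:bounce}
If an $(x,\gamma)$-path $P$ ends at $v$ and $|P|>t(d^c_H(v))$, then $t(d^c_G(v))=2t(d^c_H(v))$, and $xv$ is an edge of colour $\gamma$.
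\end{clm}

\begin{proof}[Proof of claim]
We have $t(d^c_H(v))<|P|<t(d^c_G(v))$.
So $d^c_G(v)=d^c_H(v)+1$ and $d^c_H(v)\ge k-1$, which gives the first assertion and $|P|>k$.
Moreover, $xv$ is an edge whose colour does not appear at $v$ in $H$.
As it does not complete $P$ to a p.c.\ cycle, its colour is $\gamma$.
\end{proof}

Let $xu$ be an edge of colour $\gamma$.
Since the path $(x,u)$ does not satisfy the lemma, there is a colour $\gamma'\ne\gamma$ at $u$.
Apply Lemma~\ref{lma:rooted} to $H$, $u$ and $\gamma'$, noting that $m(H)\le k-1$.
If (a) holds, with a path $P$ ending at $v$, then $d^c_G(v)\le k-1$.
Hence $(x,P)$ has at least $d^c_H(v)+2\ge t(d^c_G(v))$ vertices, a contradiction.

So (b) holds.
Let $(z,\beta_1,X)$ be the pendant triple of $H$, and let $S$ be the corresponding path from $u$ to $z$, which is trivial if $(z,\beta_1)=(u,\gamma')$.
Put $H_1=H[X\cup\{z\}]$ and $H_2=H-X$.
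Every vertex of $H_i$ other than $z$ has the same colour degree in $H_i$ as in $H$.

By minimality, $H_1$ has a $(z,\beta_1)$-path $P_1$ ending at a vertex $v_1$ with $|P_1|\ge t(d^c_H(v_1))$.
Claim~\ref{clm:bounce} applies to $(x,SP_1)$, and the last colour of $P_1$ is not $c(xv_1)=\gamma$ because $d^c_G(v_1)>d^c_H(v_1)$.
So $(x,\overline{P_1})$ is an $(x,\gamma)$-path.
It ends at $z$ and has at least $3=t(2)$ vertices, so $d^c_G(z)\ge3$.
Hence there is a colour $\beta_2\ne\beta_1$ at $z$ in $H$, and it appears in $H_2$.

By minimality again, $H_2$ has a $(z,\beta_2)$-path $P_2$ ending at a vertex $v_2$ with $|P_2|\ge t(d^c_H(v_2))$.
Now Claim~\ref{clm:bounce} applies to $(x,\overline{P_1}P_2)$, and as before it follows that $(x,\overline{P_2}P_1)$ is also an $(x,\gamma)$-path.
These two paths end at $v_2$ and $v_1$, and each has
\[
|P_1|+|P_2|\ge t(d^c_H(v_1))+t(d^c_H(v_2))=\frac{t(d^c_G(v_1))+t(d^c_G(v_2))}2
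\]
vertices.
So one of them satisfies the lemma, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $d=\delta^c(G)\ge k-1$, and suppose that $G$ has no p.c.\ cycle of length at least $k$.
By Theorem~\ref{thm:cycle} there is a pendant triple $(z,\beta_1,X)$.
Let $\beta_2\ne\beta_1$ be another colour at $z$.
Lemma~\ref{lma:doubling} gives a $(z,\beta_1)$-path $P_1$ in $G[X\cup\{z\}]$ and a $(z,\beta_2)$-path $P_2$ in $G-X$, each with at least $t(d)$ vertices.
Then $\overline{P_1}P_2$ is a p.c.\ path of length at least $2t(d)-2=k2^{d-k+2}-2$.
\end{proof}

\section{Long p.c.\ paths in connected graphs}\label{sec:path}

In this section $0<\eps<1/2$ is fixed, $\eta=\eps/3$, and $d$ is sufficiently large in terms of $\eps$.
Implicit constants may depend on $\eps$.
A \emph{linear forest} is a vertex-disjoint union of paths.

The proof of Theorem~\ref{thm:path} has three ingredients.
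If $G$ has no long p.c.\ path, then it has a dense set $S$ that can be reached from every vertex in many ways (Lemma~\ref{lma:hub}).
Next, about $3d/2$ vertices can be covered by $O(\sqrt d)$ disjoint p.c.\ paths (Lemma~\ref{lma:forest}).
Finally, the endpoints of these paths can be moved into $S$ (Lemma~\ref{lma:anchor}).
We then join the paths through a random reservoir in $S$, a device taken from R\"odl, Ruci\'nski and Szemer\'edi~\cite{RRS}.

The first lemma starts from an extremal lollipop, as does the proof of~\cite[Theorem~1.10]{Lo1}.
Extracting a dense set from such a structure follows an idea of Cheng and Keevash~\cite{CK} for digraphs.

\begin{lma}\label{lma:hub}
Let $G$ be connected with $\delta^c(G)=d$.
Suppose that $G$ has no p.c.\ Hamiltonian cycle and no p.c.\ path on more than $(3/2-\eps)d$ vertices.
Then there is a set $S$ with $|S|\le2d$ such that $\cl_{\eta d}(S)=V(G)$ and $d^c(v,S)\ge|S|/2+\eta d$ for all $v\in S$.
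\end{lma}

\begin{proof}
Let a longest p.c.\ path have $d+s$ vertices, so that
\begin{equation}\label{eq:s}
d\ge2s+2\eps d.
\end{equation}
No p.c.\ cycle has $d+s$ vertices, since by connectedness it would extend to a larger lollipop.
By Lemma~\ref{lma:lollipop} there is a lollipop $(C,Q)$ on $d+s$ vertices with $|C|\ge d+1$.
Choose one with $|C|$ maximum.
Let $W$ be its vertex set and write $Q=(y_1,\dots,y_q)$, so $1\le q<s$ and $|C|=d+s-q$.
By this choice:
\begin{quote}
$(\dagger)$ No p.c.\ cycle has vertex set $V(C)\cup V(Q')$, where $Q'$ is a non-empty initial or final segment of $Q$.
\end{quote}
Let $U=\{v\in W:d^c(v,W)\ge d-1\}$.
An endpoint $v$ of a p.c.\ path spanning $W$ has $d^c(v,W)\ge d$, and so lies in $U$.

In particular, $y_q$ sends at least $d-q+1$ colours to $C$ that it does not send to $Q$.
So $(C,\overline Q)$ is also a lollipop, and the same holds for $y_1$.
For $y\in\{y_1,y_q\}$, fix a set $N_y$ of $d-q+1$ neighbours of $y$ on $C$, joined to $y$ in distinct colours that $y$ does not send to $Q$.
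For each $v\in N_y$ choose an edge $vu$ of $C$ such that the other edge of $C$ at $v$ does not have colour $c(yv)$.
We say that $y$ \emph{exposes $u$ through} the edge $vu$.
Following $Q$ to $y$, and then $C$ from $v$ to $u$, gives a p.c.\ path spanning $W$.
So every exposed vertex $u$ has $d^c(u,W)\ge d$.
The $d-q+1$ edges chosen for $y$ are distinct, since otherwise $y$ could be inserted into $C$, contrary to $(\dagger)$.

\begin{clm}\label{clm:hub}
There is a set $S\subseteq W$ such that $d^c(v,S)\ge|S|/2+\eta d$ for all $v\in S$, and $\cl_{\eta d}(S)$ contains at least $d-q+1$ vertices of $C$.
\end{clm}

\begin{proof}[Proof of claim]
If $|U|\ge d$, then by~\eqref{eq:s} every $v\in U$ satisfies
\begin{equation}\label{eq:U}
d^c(v,U)\ge|U|-s-1\ge|U|/2+\eta d.
\end{equation}

Suppose first that $q=1$, and let $\tau=|V(C)\setminus U|$.
Each vertex of $V(C)\setminus U$ has two colours that appear only on edges leaving $W$.
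No two such vertices are consecutive on $C$, for otherwise we could open $C$ between them and extend both ends to a p.c.\ path on $|C|+2>|W|$ vertices.
So exactly $|C|-2\tau$ edges of $C$ lie inside $U$.
They include the edges chosen for the vertices of $N_{y_1}\cap U$, of which there are at least $d-\tau$.
Hence $|U\cap V(C)|=|C|-\tau\ge d$, and we may take $S=U$ by~\eqref{eq:U}.

Now let $q\ge2$.
If $y_1$ and $y_q$ exposed a vertex $u$ through different edges, then replacing $u$ in $C$ by $Q$ would give a longer p.c.\ cycle, forming a lollipop on $W$ with the path $(u)$.
So the set $X$ of exposed vertices splits into three parts: the set $X_1$ of vertices exposed just once, the set $X_2$ of those exposed by both $y_1$ and $y_q$ through the same edge, and the set $X_3$ of those exposed by just one of $y_1,y_q$ through both edges.
Counting exposures gives
\begin{equation}\label{eq:X}
|X|=d-q+1+|X_1|/2.
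\end{equation}
Let $\rho=|U\cap V(Q)|$.
We show that
\begin{align}
d^c(u,Q)&\le\rho+2&&\text{for }u\in X,\label{eq:Xa}\\
d^c(u,Q)&\le1&&\text{for }u\in X_2,\label{eq:Xb}\\
d^c(u,X_3)&\le2&&\text{for }u\in X_3.\label{eq:Xc}
\end{align}

Let $u$ be exposed through $vu$, by $y_q$ say, and let $P=(Q,v,\dots,u)$ be the corresponding p.c.\ path spanning $W$.
Let $uy_i$ be an edge that does not have the last colour of $P$.
If $i<q$, then $c(uy_i)=c(y_iy_{i+1})$ by $(\dagger)$.
So $(y_1,\dots,y_i,u,\dots,v,y_q,\dots,y_{i+1})$ is p.c., and $y_{i+1}\in U$.
This proves~\eqref{eq:Xa}.
If $u\in X_2$, then $v\in N_{y_1}\cap N_{y_q}$, and the cycle $(v,Q,v)$ has two different colours at $y_i$, for any $1\le i\le q$.
So $(v,\dots,u,y_i)$ can be continued along this cycle back to $v$, giving a p.c.\ cycle forbidden by $(\dagger)$.
Hence no such edge $uy_i$ exists, which proves~\eqref{eq:Xb}.

For~\eqref{eq:Xc}, let $u,u'\in X_3$, and suppose that $uu'$ is an edge whose colour differs from both colours of $C$ at $u$.
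Orient $C$ so that $c(uu')$ also differs from the colour of the edge entering $u'$, and denote successors by $^+$.
Go forwards along $C$ from $u^+$ to $u'$, cross to $u$, and go backwards to $(u')^+$.
This is a p.c.\ path spanning $C$.
As $u$ and $u'$ are exposed through $u^+u$ and $(u')^+u'$, it closes to a p.c.\ cycle through $y_1$, through $y_q$, or through all of $Q$.
This contradicts $(\dagger)$ and proves~\eqref{eq:Xc}.

Since $X\subseteq U\cap V(C)$, by~\eqref{eq:U} and~\eqref{eq:X} we may take $S=U$ if $|U|\ge d$.
So assume that $|X|+\rho\le|U|<d$.
Then $|X_1|/2+\rho\le q$ by~\eqref{eq:X}, and the set $Y=X_2\cup X_3$ satisfies
\begin{equation}\label{eq:Y}
|Y|-\rho=d-q+1-|X_1|/2-\rho\ge d-2q\ge2(s-q)+2\eps d.
\end{equation}
Obtain $S$ from $Y$ by deleting $\min\{\rho,|X_3|\}$ vertices of $X_3$.
For $u\in X$ and $Y'\subseteq V(C)$ we have
\[
d^c(u,Y')\ge d-d^c(u,Q)-(|C|-|Y'|)=|Y'|-(s-q)-d^c(u,Q).
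\]
With~\eqref{eq:Xa}--\eqref{eq:Xc}, this gives
\begin{align*}
d^c(u,Y)&\ge|Y|-\rho-(s-q)-2&&\text{for }u\in X,\\
d^c(u,S)&\ge|Y|-\rho-(s-q)-4&&\text{for }u\in X_3,\\
d^c(u,S)&\ge|S|-(s-q)-1&&\text{for }u\in X_2.
\end{align*}
By~\eqref{eq:Y}, the second inequality shows that $\cl_{\eta d}(S)$ contains $Y$, and then the first shows that it contains $X$.
Finally, $|S|\ge|Y|-\rho$, with equality if $S$ meets $X_3$.
So every $u\in S$ has $d^c(u,S)\ge|S|-(s-q)-4\ge|S|/2+\eps d-4$, by~\eqref{eq:Y}.
\end{proof}

\begin{clm}\label{clm:outside}
No non-empty set $Y\subseteq V(G)\setminus V(C)$ has $\delta^c(G[Y])>q$.
\end{clm}

\begin{proof}[Proof of claim]
No p.c.\ path joins $C$ to such a set $Y$.
Indeed, a shortest one could be extended greedily inside $Y$ until it had $q+1$ vertices there, giving a lollipop on more than $|W|$ vertices.
So it suffices to join every vertex to $C$ by a p.c.\ path.

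Let $B=\cl_2(V(C))$.
From any vertex of $B\setminus V(C)$ we can reach $C$ by a p.c.\ path whose first colour avoids any given colour, by always moving to a vertex that entered $B$ earlier.
If $B\neq V(G)$, then by connectedness some p.c.\ path joins $C$ to $V(G)\setminus B$.
But $\delta^c(G-B)\ge d-1>q$, so this is impossible.
Hence $B=V(G)$.
\end{proof}

Let $S$ be given by Claim~\ref{clm:hub}, and suppose that $V'=V(G)\setminus\cl_{\eta d}(S)$ is non-empty.
We have $|V'\cap V(C)|\le|C|-(d-q+1)<s$.
So each vertex of $V'$ sends at least $d-\eta d-s>q$ colours to $V'\setminus V(C)$.
This contradicts Claim~\ref{clm:outside}.
\end{proof}

The proof of the second lemma adapts Lo's argument for p.c.\ $2$-factors with long cycles~\cite[Section~3]{Lo2}.

\begin{lma}\label{lma:forest}
Every edge-coloured graph $H$ with $\delta^c(H)\ge d$ contains a p.c.\ linear forest $F$ with $O(\sqrt d)$ components such that $\min\{|H|,3d/2-O(\sqrt d)\}\le|F|\le2d$.
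\end{lma}

\begin{proof}
Let $g=\lceil\sqrt d\rceil$.
A \emph{system} is a vertex-disjoint union of one p.c.\ path and any number of p.c.\ cycles of length at least $g$.
Choose a system with the largest number $N$ of vertices and, subject to this, with its path $P=(x_1,\dots,x_l)$ longest.
It suffices to show that $N=|H|$ or $N\ge3d/2-O(g)$.
Indeed, we may then delete an edge from each cycle and, if $N>2d$, discard some paths and shorten one to leave $2d$ vertices.
So assume that $N<|H|$.

An edge from $x_1$ to $V(H)\setminus V(P)$ that extends $P$ properly would either enlarge the system or let $P$ absorb a cycle.
So $P$ is non-trivial, and there are at least $d-1$ edges $x_1x_i$ with $c(x_1x_i)\ne c(x_1x_2)$.
For each of them with $2g\le i\le l-2g$, choose $u\in\{x_{i-1},x_{i+1}\}$ such that $P+x_1x_i-x_iu$ is p.c.
Record the pair $(u,\alpha)$, where $\alpha$ is the colour of the remaining edge of $P$ at $u$.
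This gives a set $\mathcal A$ of at least $d-O(g)$ distinct pairs.
Let $A_1$ and $A_2$ be the sets of vertices that occur in one and in two of these pairs, so $|A_1|+2|A_2|=|\mathcal A|$.
Define $\mathcal B$, $B_1$ and $B_2$ in the same way from $x_l$.

Say that a pair $(u,\alpha)$ \emph{misses} a vertex $v$ if $uv$ is not an edge or $c(uv)=\alpha$.
Each exchange above yields a system on the same $N$ vertices whose path ends at $u$ with last colour $\alpha$.
By the maximality of $N$, each pair therefore misses at most $N-d+1$ vertices of the system.

Call two vertices \emph{near} if their distance along $P$ is less than $2g$.
Let $(u,\alpha)\in\mathcal A$ and $(v,\beta)\in\mathcal B$, with $u$ and $v$ not near.
Then $(u,\alpha)$ misses $v$ or $(v,\beta)$ misses $u$.
Otherwise, making both exchanges and adding $uv$ would partition $V(P)$ into p.c.\ cycles.
Each would contain one of the three remaining segments of $P$, and so have length at least $g$.
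Adding a vertex outside the system as a trivial path would then contradict the maximality of $N$.

If $v\in B_2$ and $uv$ is an edge, then one of the two pairs at $v$ does not miss $u$.
Hence each $(u,\alpha)\in\mathcal A$ misses every vertex of $B_2$ not near $u$, and symmetrically for $\mathcal B$ and $A_2$.
If $B_1=\emptyset$, then any pair in $\mathcal A$ misses at least $|\mathcal B|/2-O(g)$ vertices of $P$, and the case $A_1=\emptyset$ is symmetric.
Otherwise, by averaging over $A_1\times B_1$ and by symmetry, we may assume that for some $u\in A_1$ at least half of the vertices of $B_1$ are near $u$ or missed by the pair at $u$.
This pair misses at least $|B_1|/2+|B_2|-O(g)=|\mathcal B|/2-O(g)$ vertices of $P$.
In all cases $N-d+1\ge d/2-O(g)$.
\end{proof}

\begin{lma}\label{lma:anchor}
Let $S,Z\subseteq V(G)$ with $\cl_{\eta d}(S)=V(G)$ and $|Z|\le\eta d/4$.
Let $F_0$ be a p.c.\ linear forest in $G-Z$ with $O(\sqrt d)$ components and $|F_0|\le2d$.
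Then $G-Z$ contains a p.c.\ linear forest with $O(\sqrt d)$ components and at least $|F_0|-O(\sqrt d)$ vertices, all of whose endpoints lie in $S$.
\end{lma}

\begin{proof}
Order $V(G)$ so that $S$ comes first and every other vertex sends at least $\eta d$ colours to earlier vertices.
Let $\lambda(v)\le2d$ be the number of vertices of $F_0$ earlier than $v$.
We start with $F=F_0$ and modify $F$ in steps, counting an isolated vertex as two endpoints.
Each step takes the latest endpoint $x$, provided that $x\notin S$, and replaces it by one or three earlier endpoints, its \emph{children}.
We check below that there are always $O(\sqrt d)$ endpoints.

Let $N$ be the set of neighbours $v$ of $x$ that are earlier than $x$, lie outside $Z$, are not endpoints of $F$, and for which no edge of $F$ at $x$ has colour $c(xv)$.
Then $|N|\ge\eta d/2$.
If some $v\in N$ is not in $F$, then add the edge $xv$, so that $v$ replaces $x$.

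Otherwise all vertices of $N$ have degree $2$ in $F$.
A vertex of degree $2$ outside $F_0$ must have been the latest endpoint at a previous step, so it is not earlier than $x$.
Hence $N\subseteq V(F_0)$.
Let $N'$ consist of the earliest $\lceil|N|/2\rceil$ vertices of $N$, so that
\begin{equation}\label{eq:drop}
\lambda(v)\le\lambda(x)-\eta d/4\quad\text{for all }v\in N'.
\end{equation}
Group the vertices of $N'$ into consecutive triples along each path of $F$, omitting at most two per path.
We get at least $\eta d/15$ triples, which span disjoint subpaths.
So some triple $v_1,v_2,v_3$, in this order, spans a subpath containing at most $30/\eta$ vertices of $F_0$.
Delete the edges of this subpath and its internal vertices other than $v_2$, and add the edge $xv_2$.
The result is a p.c.\ linear forest in which the endpoint $x$ is replaced by $v_1,v_2,v_3$.
Call such a step a \emph{split}.

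Children are earlier than their parent, so the process ends, and then all endpoints lie in $S$.
By~\eqref{eq:drop}, each line of descent passes through at most $8/\eta$ splits.
So at every stage the number of endpoints is at most $3^{8/\eta}$ times its initial value, which is $O(\sqrt d)$ as required.
Each split adds two endpoints, so there are $O(\sqrt d)$ splits, and they delete $O(\sqrt d)$ vertices of $F_0$ in total.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:path}]
Let $d=\delta^c(G)$, and suppose that $G$ has no p.c.\ Hamiltonian cycle.
As $\eps$ is arbitrary, it suffices to find a p.c.\ path on more than $(3/2-\eps)d$ vertices.
Suppose that there is none, and let $S$ be given by Lemma~\ref{lma:hub}.
By Theorem~\ref{thm:Ham}, $|G|\ge(3/2-\eps/2)d$.

Let $M=\lceil d^{2/3}\rceil$.
Form disjoint sets $Z_1,\dots,Z_M\subseteq S$ by placing each vertex of $S$, independently of the others, in $Z_i$ with probability $d^{-5/6}$ for each $i$, and in none of them otherwise.
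For each $v\in S$ fix $d^c(v,S)$ neighbours in $S$ that are joined to $v$ in distinct colours.
Apply Chernoff's inequality to these sets and to $S$, and take a union bound.
With positive probability, $Z=\bigcup_iZ_i$ has $O(d^{5/6})$ vertices and
\begin{equation}\label{eq:res}
d^c(v,Z_i)\ge|Z_i|/2+2\quad\text{for all }v\in S\text{ and }i\le M.
\end{equation}
Fix such sets.
Apply Lemma~\ref{lma:forest} to $G-Z$, with $d-|Z|$ in place of $d$, and then apply Lemma~\ref{lma:anchor}.
We obtain a p.c.\ linear forest $F$ in $G-Z$ with fewer than $M$ components, all of whose endpoints lie in $S$, such that
\[
|F|\ge(3/2-\eps/2)d-O(d^{5/6})>(3/2-\eps)d.
\]

While $F$ has more than one component, take endpoints $x,x'$ of different components and a set $Z_i$ not yet used.
Obtain $H$ from $G[Z_i\cup\{x,x'\}]$ by deleting the edges at $x$ that have the colour of the edge of $F$ at $x$, if there is one, and likewise for $x'$.
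By~\eqref{eq:res}, $\delta^c(H)\ge|Z_i|/2+1=|H|/2$.
So Theorem~\ref{thm:FM} gives a p.c.\ path from $x$ to $x'$ in $H$.
Adding it to $F$ merges two components into one p.c.\ path.
In the end we obtain a p.c.\ path on more than $(3/2-\eps)d$ vertices, a contradiction.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BG}
J.~Bang-Jensen and G.~Gutin, \emph{Digraphs: Theory, Algorithms and Applications}, 2nd ed., Springer, 2009.

\bibitem{CK}
Y.~Cheng and P.~Keevash, On the length of directed paths in digraphs, arXiv:2402.16776.

\bibitem{Edm}
J.~Edmonds, Paths, trees, and flowers, \emph{Canad. J. Math.} 17 (1965), 449--467.

\bibitem{FM}
S.~Fujita and C.~Magnant, Properly colored paths and cycles, \emph{Discrete Appl. Math.} 159 (2011), 1391--1397.

\bibitem{GH}
J.~W. Grossman and R.~H\"aggkvist, Alternating cycles in edge-partitioned graphs, \emph{J. Combin. Theory Ser. B} 34 (1983), 77--81.

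\bibitem{LW}
H.~Li and G.~Wang, Color degree and alternating cycles in edge-colored graphs, \emph{Discrete Math.} 309 (2009), 4349--4354.

\bibitem{Lo1}
A.~Lo, A Dirac type condition for properly coloured paths and cycles, \emph{J. Graph Theory} 76 (2014), 60--87. Numbering follows arXiv:1008.3242.

\bibitem{Lo2}
A.~Lo, An edge-colored version of Dirac's theorem, \emph{SIAM J. Discrete Math.} 28 (2014), 18--36.

\bibitem{Lo3}
A.~Lo, Long properly coloured cycles in edge-coloured graphs, \emph{J. Graph Theory} 90 (2019), 416--442.

\bibitem{RRS}
V.~R\"odl, A.~Ruci\'nski and E.~Szemer\'edi, A Dirac-type theorem for 3-uniform hypergraphs, \emph{Combin. Probab. Comput.} 15 (2006), 229--251.

\bibitem{Yeo}
A.~Yeo, A note on alternating cycles in edge-coloured graphs, \emph{J. Combin. Theory Ser. B} 69 (1997), 222--225.

\end{thebibliography}

\end{document}
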